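\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Bin}{Bin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
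\numberwithin{equation}{section}

\begin{document}

\title{Convex hulls of random walks beyond general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabluchko, Vysotsky and Zaporozhets found a distribution-free formula for the probability that the convex hull of a symmetric random walk in $\R^d$ misses the origin, assuming that the increments charge no affine hyperplane. We determine how much of this formula survives without that assumption. For a class of walks that includes the simple random walk on $\Z^d$, it holds with relative error $O(1/d)$, uniformly in the number of steps, and this order is optimal. For every symmetric walk spanning $\R^d$, it holds asymptotically up to an explicit constant factor.

We also find the exact asymptotics for all non-degenerate centered walks with finite variance, previously known without symmetry only for $d\le2$. Finally, we solve the problem, posed by the same authors, of proving the central limit theorem and sharp large deviations for the absorption probabilities of high-dimensional simple random walks and bridges.
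\end{abstract}

\maketitle

\section{Introduction}
\subsection{The absorption problem without general position}
Let $S_k=\xi_1+\dots+\xi_k$ be a random walk in $\R^d$ whose increments are independent copies of a vector $\xi$, and put
$$
q_n=\P[0\notin\conv(S_1,\dots,S_n)].
$$
Kabluchko, Vysotsky and Zaporozhets \cite[Theorem 1.1]{KVZ} proved that if $\xi$ is symmetric (that is, distributed as $-\xi$) and charges no affine hyperplane, then $q_n$ equals
\begin{equation}\label{eq:pB}
p_{n,d}=\frac{2}{2^nn!}\bigl(B(n,d-1)+B(n,d-3)+\dots\bigr),
\end{equation}
where $B(n,k)$ is the coefficient of $t^k$ in $(t+1)(t+3)\cdots(t+2n-1)$. The cases $d=1$ and $d=2$ are due to Sparre Andersen \cite{SA} and to Vysotsky and Zaporozhets \cite{VZ}. The second hypothesis, called the general position assumption, excludes all lattice walks. Without it, \cite{KVZ} gives the bound $q_n\le p_{n,d}$ and no estimate in the other direction.

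Our first theorem provides two such estimates.

\begin{theorem}\label{th:intro}
Let $\xi$ be a symmetric random vector in $\R^d$.
\begin{itemize}
\item[(a)] There is an absolute constant $C$ such that if
\begin{equation}\label{eq:SC}
\P[\xi\in V]\le\frac{\dim V}{d}\quad\text{for every linear subspace }V\subset\R^d,
\end{equation}
then for all $n\ge1$,
$$
\Bigl(1-\frac Cd\Bigr)p_{n,d}\le q_n\le p_{n,d}.
$$
\item[(b)] If $\xi$ is not concentrated on a proper linear subspace, then
\begin{equation}\label{eq:kappa}
\kappa:=\sum_{k=1}^\infty\frac{\P[S_k=0]}{k}<\infty
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{q_n}{p_{n,d}}=e^{-\kappa/2}.
\end{equation}
\end{itemize}
\end{theorem}

Neither part needs a moment condition. Condition \eqref{eq:SC} is weaker than general position. It also holds if $\xi\ne0$ a.s.\ and the law of $\xi$ is invariant under an irreducible group of orthogonal maps. Indeed, $\xi/|\xi|$ is then isotropic, so its projection onto $V$ has mean square $\dim V/d$. This covers the simple random walk on $\Z^d$ and steps uniform on $\{-1,1\}^d$. For the simple random walk with $d\ge2$ we have $q_2=1-\frac1{2d}$ and $p_{2,d}=1$, so the order $1/d$ cannot be improved.

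The closest earlier result is the identity of Bolotin and Zaporozhets \cite{BZ}: for every walk, $q_n$ equals the probability that the origin avoids the convex hull of the sums of the increments along the cycles of a uniform random permutation. This identity is our starting point. It reduces one absorption probability to another, which is evaluated in \cite{BZ} for $d=1$ and for symmetric walks in general position. Other proofs of \eqref{eq:pB} are given in \cite{PRZ,KT}. For the simple random walk in high dimension, Eldan \cite{Eldan} and Tikhomirov and Youssef \cite{TY} bounded the number of steps needed for absorption. For independent points instead of a walk, Tikhomirov \cite{Tikh} extended Wendel's formula \cite{Wendel} to discrete distributions.

\subsection{The equivalent rank problem}
We show that a symmetric walk avoids the origin exactly as often as a certain sequence of about $\log n$ linear independence tests is passed (Theorem~\ref{th:rank}). In general position a test is failed only when $d$ vectors have already been collected, and this gives \eqref{eq:pB}. Otherwise a test may also be failed by accident. Collecting fewer vectors makes accidents less likely, so a correlation inequality bounds their effect \emph{relative} to $p_{n,d}$, however small $p_{n,d}$ is.

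\subsection{Extensions to other types of increments}
The same method applies to bridges. For the simple random walk and its bridge we obtain the central limit theorem and sharp large deviations asked for in \cite[Problem 7.2]{KVZ}; see Theorem~\ref{th:SRW}. We also remove the symmetry assumption for centered walks, both in constant dimension (Theorem~\ref{th:fixed}) and in the high-dimensional central limit theorem (Theorem~\ref{th:CLT}).

Section~\ref{sec:main} states the non-asymptotic results and Section~\ref{sec:asympt} the asymptotic ones. The proofs are in Sections~\ref{sec:proofs1} and~\ref{sec:proofs2}, and some open questions close the paper. Unless stated otherwise, $C$ and $c$ are positive absolute constants that may change from line to line.

\section{Main results: convex hulls of random walks and bridges}\label{sec:main}
\subsection{Types $A_{n-1}$ and $B_n$: the rank formula}
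As in \cite{KVZ}, we consider two settings. General position is assumed in neither.

\emph{Type $A$.} The tuple $(\xi_1,\dots,\xi_n)$ is exchangeable, $n\ge2$, and $S_n=0$. We put $H_n=\conv(S_1,\dots,S_{n-1})$. In this type $p_{n,d}$ denotes the value of $\P[0\notin H_n]$ in general position \cite[Theorem 2.1]{KVZ},
$$
p_{n,d}=\frac2{n!}\Bigl(\stirling nd+\stirling n{d-2}+\dots\Bigr),
$$
where $\stirling nk$ is the coefficient of $t^k$ in $t(t+1)\cdots(t+n-1)$.

\emph{Type $B$.} The law of $(\xi_1,\dots,\xi_n)$ is invariant under permutations and sign changes of the entries. We put $H_n=\conv(S_1,\dots,S_n)$, and $p_{n,d}$ is given by \eqref{eq:pB}.

Let $\omega_j\in\{0,1,2\}$ be random \emph{labels}, independent of each other and of the increments. They are indexed by $1\le j\le n-1$ in type $A$ and by $1\le j\le n$ in type $B$, and
$$
\P[\omega_j=1]=\P[\omega_j=2]=
\begin{cases}
1/(j+1)&\text{in type }A,\\
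1/(2j+2)&\text{in type $B$, if }j<n,\\
1/2&\text{in type $B$, if }j=n.
\end{cases}
$$
An index $j$ is a \emph{cut} if $\omega_j=2$ in type $A$, and if $\omega_j\ge1$ in type $B$. In both types each $j<n$ is a cut with probability $1/(j+1)$. These cuts divide $\{1,\dots,n\}$ into intervals, called \emph{blocks}, a cut being the right end of its block. By the Feller coupling \cite[Chapter 1]{ABT}, the block lengths are distributed as the cycle lengths of a uniform permutation of $n$ elements.

Let $j^-$ be the largest cut smaller than $j$, or $0$ if there is none, and put
$$
Y_j=S_j-S_{j^-},\qquad V_j=\lin\{Y_i\colon i<j,\ \omega_i=2\},\qquad N_j=\#\{i<j\colon\omega_i=2\}.
$$
Let $K$ be the number, and $R$ the rank, of the vectors $Y_j$ with $\omega_j=2$. We say that $j$ is \emph{tested} if $\omega_j\ge1$, and that $j$ \emph{fails} if it is tested and $Y_j\in V_j$.

\begin{theorem}\label{th:rank}
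In both types,
$$
\P[0\notin H_n]=\E(-1)^{K-R}=\P[\text{no index fails}].
$$
\end{theorem}

In general position the last event becomes
$$
\cG=\{N_j\le d-1\text{ for every tested }j\},
$$
which depends on the labels only. We will see that
\begin{equation}\label{eq:G}
p_{n,d}=\P[\cG]=1-2\,\P[K\in\{d+1,d+3,\dots\}].
\end{equation}
In type $B$ the first equality is the Bernoulli representation of \cite{KT}.

\subsection{Simple random walk bridges}
By the \emph{simple bridge} of even length $n$ we mean the simple random walk on $\Z^d$ conditioned on $S_n=0$. It is of type $A$.

\begin{theorem}\label{th:bridge}
For the simple bridge of even length $n\ge d^{40}$,
$$
\Bigl(1-\frac Cd\Bigr)p_{n,d}\le\P[0\notin H_n]\le p_{n,d}.
$$
\end{theorem}

The exponent $40$ is not optimized. The phase transition takes place at lengths exponential in $d$.

\section{Asymptotic results}\label{sec:asympt}
\subsection{Asymptotics in constant dimension}
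For $u\in\R^d\setminus\{0\}$, put
$$
b(u)=\sum_{k=1}^\infty\frac{\E\sgn\ip{S_k}{u}}{2k}.
$$

\begin{theorem}\label{th:fixed}
Fix $d\ge1$, and assume that $\xi$ is not concentrated on a proper linear subspace. Suppose that either $\xi$ is symmetric, or $\E\xi=0$ and $\xi$ has a finite covariance matrix $\Sigma$. Then $\kappa<\infty$, the series $b(u)$ converges uniformly, and
$$
q_n\sim\frac{\gamma\,e^{-\kappa/2}(\log n)^{d-1}}{2^{d-2}(d-1)!\sqrt{\pi n}},\qquad n\to\infty.
$$
Here $\gamma=1$ in the first case, and $\gamma=\E\cosh b(\Sigma^{-1/2}U)$ in the second, with $U$ uniform on the unit sphere.
\end{theorem}

In general position, the symmetric case is \cite[Theorem 5.1]{KVZ}. Hence Theorem~\ref{th:fixed} contains Theorem~\ref{th:intro}(b). Also in general position, \cite{VZ} proves the second case for $d=2$, with the constant expressed through ladder heights, and gives an upper bound for $d\ge3$.

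For the simple random walk on $\Z^2$, Fourier inversion and a classical integral give
$$
\kappa=-\frac1{4\pi^2}\int_{[0,2\pi]^2}\log\Bigl(1-\frac{\cos s+\cos t}2\Bigr)\,ds\,dt=\log4-\frac{4G}\pi,
$$
where $G$ is Catalan's constant. Thus $q_n\sim\frac12e^{2G/\pi}\log n/\sqrt{\pi n}$.

\subsection{High-dimensional asymptotics: central limit theorem}
Put $\alpha=1$ in type $A$ and $\alpha=1/2$ in type $B$, and let $\Phi$ be the standard normal distribution function. By \cite[Theorem 5.2]{KVZ},
\begin{equation}\label{eq:CLT}
p_{n,d}\to\Phi(a)\quad\text{if}\quad d=\alpha\log n+a\sqrt{\alpha\log n}+o(\sqrt{\log n}),\quad n\to\infty.
\end{equation}
Theorems~\ref{th:intro}(a) and~\ref{th:bridge} transfer this limit to symmetric walks satisfying \eqref{eq:SC} and to simple bridges. Symmetry may be replaced by a mild moment bound.

\begin{theorem}\label{th:CLT}
Let $\xi$ satisfy \eqref{eq:SC} and have mean zero, covariance matrix $\Sigma$, and $\beta:=\E|\Sigma^{-1/2}\xi|^3<\infty$. Then, with $p_{n,d}$ given by \eqref{eq:pB},
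$$
\sup_{n\ge1}|q_n-p_{n,d}|\le\frac{C\log(2\beta)}{\sqrt d}.
$$
In particular, \eqref{eq:CLT} with $\alpha=1/2$ holds for $q_n$ whenever $\log\beta=o(\sqrt d)$.
\end{theorem}

\subsection{High-dimensional asymptotics: large deviations}
For lattice walks one has to distinguish between the convex hull and its interior.

\begin{theorem}\label{th:SRW}
Consider the simple random walk on $\Z^d$ (type $B$) or the simple bridge (type $A$). Let $d\to\infty$, with $(\log n)/d$ staying in a compact subset of $(0,\infty)$. Then
\begin{equation}\label{eq:LD}
\P[0\notin H_n]\sim p_{n,d},\qquad\P[0\in\Int H_n]\sim1-p_{n,d}.
\end{equation}
If in addition $\liminf d/(\alpha\log n)>1$, then
\begin{equation}\label{eq:boundary}
\P[0\in H_n]\sim
\begin{cases}
1/(2d)&\text{for the walk},\\
3/(2d)&\text{for the bridge}.
\end{cases}
\end{equation}
\end{theorem}

Suppose that $d/(\alpha\log n)\to x\in(0,\infty)$. By \cite[Theorem 5.5]{KVZ}, the quantity $p_{n,d}$ for $x<1$, and $1-p_{n,d}$ for $x>1$, equals $n^{-\alpha(x\log x-x+1)+o(1)}$. By \eqref{eq:LD}, lattice walks and bridges have the same large deviations, including the prefactors, provided that absorption for $x>1$ is understood in the interior sense.

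For the closed hull, \cite[Conjecture 5.8]{KVZ} predicts $\P[0\in H_n]\le Cn^{-\delta}$ when $x>1$. This is false, as the event $S_2=0$ already shows, and \eqref{eq:boundary} gives the true asymptotics.

\section{Proofs: ranks and high dimensions}\label{sec:proofs1}
\subsection{The rank formula: proof of Theorem~\ref{th:rank}}
We use Spitzer's lemma \cite[Theorem 2.2]{Spitzer} in the following form. For real numbers $a_1,\dots,a_n$, the number of orderings with all partial sums non-negative equals the number of permutations with all cycle sums non-negative. Subtracting a small constant from each $a_i$ gives the same statement for positive sums.

Let $\chi$ be the Euler characteristic with compact supports. It is a linear functional on the span of the indicators of relatively open convex polyhedra $P\subset\R^d$, and $\chi(\ind_P)=(-1)^{\dim P}$ for $P\neq\varnothing$. For vectors $y_1,\dots,y_m$, the open cone $\{u\colon\ip u{y_i}>0\ \forall i\}$ is non-empty exactly when $0\notin\conv(y_1,\dots,y_m)$. So $\chi$ takes the value $(-1)^d\ind\{0\notin\conv(y_1,\dots,y_m)\}$ on this cone. It takes the value $(-1)^{d-\rank(y_1,\dots,y_m)}$ on the subspace $\{u\colon\ip u{y_i}=0\ \forall i\}$.

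Take $a_i=\ip u{\xi_i}$ in the strict form of Spitzer's lemma, view both sides as functions of $u$, and apply $\chi$. Taking expectations, we recover the identity of \cite{BZ}: for all exchangeable increments,
\begin{equation}\label{eq:BZ}
\P[0\notin\conv(S_1,\dots,S_n)]=\P[0\notin\conv(\text{sums of the increments over the blocks})].
\end{equation}

\emph{Type $B$.} Given the cuts, the law of the block sums $y_1,\dots,y_m$ is invariant under sign changes. We have
$$
\sum_{\eps\in\{\pm1\}^m}\prod_{i=1}^m\ind\{\ip u{\eps_iy_i}>0\}=\prod_{i=1}^m(1-\ind\{u\perp y_i\})=\sum_{I\subset\{1,\dots,m\}}(-1)^{\#I}\ind\{u\perp y_i\ \forall i\in I\}.
$$
Applying $\chi$ shows that the number of $\eps$ with $0\notin\conv(\eps_1y_1,\dots,\eps_my_m)$ is $\sum_I(-1)^{\#I-\rank(y_i\colon i\in I)}$, which is Zaslavsky's formula \cite{Zas}. The blocks with label $2$ form a uniformly random subset $I$, so \eqref{eq:BZ} equals $\E(-1)^{K-R}$.

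\emph{Type $A$.} Let $a_1+\dots+a_n=0$. For a non-empty index set $I$ with zero sum, let $f_I$ be the number of orderings of $I$ whose partial sums, except the last one, are positive. Take commuting variables with $z_i^2=0$, write $z_I=\prod_{i\in I}z_i$, and put
$$
F=\sum_If_Iz_I,\qquad Z=\sum_I(\#I-1)!\,z_I,
$$
where both sums run over such sets $I$. An ordering with non-negative partial sums and zero total splits uniquely at its zeros, so $(1-F)^{-1}$ counts these orderings. The series $e^Z$ counts permutations all of whose cycle sums vanish. Spitzer's lemma gives $(1-F)^{-1}=e^Z$, that is, $F=1-e^{-Z}$. Hence
$$
f_{\{1,\dots,n\}}=\sum_\sigma(-1)^{c(\sigma)-1}\ind\{\text{all cycle sums of $\sigma$ vanish}\},
$$
where $c(\sigma)$ is the number of cycles of $\sigma$. Take $a_i=\ip u{\xi_i}$, apply $\chi$, and take expectations. There are $K+1$ blocks, and their sums add up to zero and so have rank $R$. Therefore $\P[0\notin H_n]=\E(-1)^{K-R}$.

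\emph{The second equality.} We use a version of Whitney's broken circuit cancellation \cite{Whitney}. The difference $K-R$ is the number of failing indices with label $2$, so it is zero if no index fails. Otherwise, switch the label of the first failing index $j$ between $1$ and $2$. In type $B$ this does not change the vectors $Y_i$. In type $A$ we may replace each $Y_i$ by $S_i$ in the definitions of $V_i$, $R$ and failure, and the $S_i$ do not depend on the labels. Since $Y_j\in V_j$, the switch preserves all spaces $V_i$, the rank $R$, and the first failing index. It is thus a measure-preserving involution that changes $K$ by one, and the outcomes with a failure contribute zero to $\E(-1)^{K-R}$. \qed

\medskip
For Gaussian walks and bridges we have $R=\min(K,d)$ a.s., and a.s.\ no index fails exactly when $\cG$ occurs. So $\P[\cG]=\E(-1)^{\max(K-d,0)}$, which is the second equality in \eqref{eq:G}. The first follows because $\E(-1)^K=0$, and $\P[K=k]$ equals $\stirling n{k+1}/n!$ in type $A$ and $B(n,k)/(2^nn!)$ in type $B$.

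\subsection{Anti-concentration}
The Erd\H os--Littlewood--Offord inequality \cite{Erdos} states that a sum of $k$ non-zero reals with independent uniform signs takes any given value with probability at most $2^{-k}\binom k{\lfloor k/2\rfloor}\le(k+1)^{-1/2}$. We combine it with the elementary bound
\begin{equation}\label{eq:bin}
\E\,(1+\Bin(\ell,r))^{-1}\le(\ell r)^{-1}.
\end{equation}
Let $h(\ell,m)$ be the supremum of $\P[S_\ell\in P]$ over affine subspaces $P$ of dimension at most $\min(m,d-1)$. It is non-increasing in $\ell$. Under \eqref{eq:SC}, with or without symmetry,
\begin{equation}\label{eq:h1}
h(\ell,m)\le h(1,m)\le(m+1)/d.
\end{equation}

\begin{lemma}\label{lem:h}
If $\xi$ is symmetric and satisfies \eqref{eq:SC}, then for all $\ell\ge1$ and $m\ge0$,
$$
h(\ell,m)\le\sqrt{d/\ell}\qquad\text{and}\qquad h(\ell,m)\le\frac{C(m+1)^2}{d\,\ell^{1/4}}.
$$
\end{lemma}

\begin{proof}
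For every $u\ne0$ we have $\P[\ip\xi u\ne0]\ge1/d$. Conditioning on the increments up to their signs gives the first bound, by \cite{Erdos}, \eqref{eq:bin} and the Cauchy--Schwarz inequality. If $d\le4(m+1)$, the second bound follows from $h\le(d/\ell)^{1/4}$. So let $d\ge4$ and $m\le d/4$.

Suppose first that $\ell\le d/4$. The affine subspace lies in a linear subspace $V$ with $\dim V\le m+1$. Let $\ell-J$ be the rank of $\xi_1,\dots,\xi_\ell$ modulo $V$. The event $S_\ell\in V$ forces $J\ge1$. Given the increments up to their signs, this event has probability at most $2^{J-\ell}$, because once the signs outside a basis modulo $V$ are fixed, at most one choice remains. Each increment leaves the rank unchanged with conditional probability at most $\eta:=(m+\ell)/d\le1/2$, so $\E2^J\le(1+\eta)^\ell$. Therefore
$$
h(\ell,m)\le2^{1-\ell}\bigl((1+\eta)^\ell-1\bigr)\le\ell\eta\,(3/4)^{\ell-1}\le C\,\frac{m+1}d\,(4/5)^\ell,
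$$
which suffices. If $\ell>d/4$, monotonicity gives $h(\ell,m)\le C(4/5)^{d/4}$. The geometric mean of this bound and $\sqrt{d/\ell}$ is at most $C/(d\ell^{1/4})$.
\end{proof}

\begin{lemma}\label{lem:bridge}
Consider the simple bridge of length $n\ge d^{40}$, where $d\ge2$.
\begin{itemize}
\item[(i)] The joint law of any $k\le\sqrt n$ increments has density at most $1+Cd^{-2}$ with respect to the law of $k$ steps of the unconditioned walk.
\item[(ii)] Let $I,I'$ be disjoint sets of $\ell\le\sqrt n/2$ indices each. Let a vector $y$ and a linear subspace $V$ be functions of the increments with indices outside $I\cup I'$. Then
$$
\P\Bigl[V\ne\R^d,\ y+\sum_{i\in I}\xi_i\in V\Bigr]\le Cd^{3/2}\ell^{-1/2}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) By exchangeability it suffices to treat the first $k$ steps, with $k\le\sqrt n+1$ even. For even $m$, let $r_m$ be the probability that the unconditioned walk is at $0$ at time $m$. It is the mean over the torus of $\varphi^m$, where $\varphi$ is the real characteristic function of a step. By Fourier inversion no site is more likely than $0$ at an even time. Hence $r_n\ge(2n+1)^{-d}$, and the density is at most $r_{n-k}/r_n$. Jensen's inequality gives $r_{n-k}\le r_n^{1-k/n}$. So the density is at most $(2n+1)^{dk/n}\le1+Cd^{-2}$.

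(ii) Match $I$ with $I'$, and let $\zeta_1,\dots,\zeta_\ell$ be the differences of the matched increments. Condition on the unordered matched pairs and on all other increments. Then $\sum_{i\in I}\xi_i$ is a constant plus $\frac12\sum_s\pm\zeta_s$, with independent uniform signs. Let $T_a$ count the $s$ with $\zeta_s=\pm2e_a$, where $e_1,\dots,e_d$ is the standard basis. For any non-zero $u\perp V$, at least $\min_aT_a$ of the numbers $\ip{\zeta_s}u$ are non-zero. So the probability is at most
$$
\E\,(1+\min_aT_a)^{-1/2}\le\Bigl(\sum_{a=1}^d\E\,(1+T_a)^{-1}\Bigr)^{1/2}.
$$
For the unconditioned walk, $T_a$ has the law $\Bin(\ell,1/(2d^2))$. Now apply (i) and \eqref{eq:bin}.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:intro}(a) and~\ref{th:bridge}}
Let $\cF$ be the event that some index $j$ with $N_j\le d-1$ fails. Outside $\cG$ some index always fails. Indeed, if $j$ is tested and $N_j\ge d$, then either $V_j=\R^d$ or one of the first $d$ indices with label $2$ fails. Theorem~\ref{th:rank} therefore gives
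\begin{equation}\label{eq:GF}
\P[0\notin H_n]=\P[\cG\setminus\cF]=p_{n,d}-\P[\cG\cap\cF].
\end{equation}
This proves the upper bounds. For the lower bounds we may assume $d\ge2$.

We will find functions $g_j(\omega)$, non-decreasing in every label, such that
$$
\P[j\text{ fails and }N_j\le d-1\mid\omega]\le g_j(\omega)
$$
and
\begin{equation}\label{eq:tail}
\sum_{j>k}\E g_j\le\frac{\eps_k}d+\frac C{d^2}\qquad\text{for all }k\ge0,
\end{equation}
where $\eps_k\to0$ is a universal sequence. The indicator of $\cG$ is non-increasing in every label. By Harris' inequality \cite{Harris}, increasing and decreasing functions of independent variables are negatively correlated. Hence
$$
\P[\cG\cap\cF]\le\sum_j\E[\ind_\cG\,g_j]\le\P[\cG]\sum_j\E g_j\le\frac Cd\,p_{n,d},
$$
and both theorems follow.

\emph{The walk.} Put $\ell_j=j-j^-$. Given $\omega$, the vector $Y_j$ is distributed as $S_{\ell_j}$ and is independent of $V_j$, and $\dim V_j\le N_j$. By Lemma~\ref{lem:h} we can take
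\begin{equation}\label{eq:g}
g_j=\ind\{\omega_j\ge1\}\,\frac{C(N_j+1)^2}{d\,\ell_j^{1/4}}.
\end{equation}
Raising a label never destroys a cut, so $g_j$ is non-decreasing. The variable $\ell_j$ is uniform on $\{1,\dots,j\}$, since
$$
\P[j^-=i]=\frac1{i+1}\prod_{s=i+1}^{j-1}\frac s{s+1}=\frac1j,\qquad0\le i<j.
$$
Also, $N_j$ is a sum of independent indicators and has mean at most $\log j$. Both $\ell_j$ and $N_j$ are independent of $\omega_j$. The Cauchy--Schwarz inequality gives
$$
\E g_j\le\frac Cd\,\P[\omega_j\ge1]\,\frac{\log^2(j+1)}{j^{1/4}}.
$$
Since $\P[\omega_j\ge1]\le2/(j+1)$ for $j<n$, this implies \eqref{eq:tail}.

\emph{The bridge.} For $j\le\sqrt n$, Lemma~\ref{lem:bridge}(i) lets us use \eqref{eq:g} with a larger constant, and the estimate of $\E g_j$ is unchanged. For $j>\sqrt n$, put $\ell=\lfloor n^{1/4}\rfloor$. Lemma~\ref{lem:bridge}(ii) with $I=(j-\ell,j]$ and $I'=(j,j+\ell]$ lets us take the non-decreasing function
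$$
g_j=\ind\{\omega_j\ge1\}\bigl(\ind\{\ell_j<\ell\}+\ind\{n-j<\ell\}+Cd^{3/2}\ell^{-1/2}\bigr).
$$
The expectations of these functions add up to at most
$$
C\bigl(n^{-1/4}+d^{3/2}n^{-1/8}\log n\bigr)\le Cd^{-2}.
$$
This proves \eqref{eq:tail} for the bridge. \qed

\subsection{Simple random walks: proof of Theorem~\ref{th:SRW}}
The first relation in \eqref{eq:LD} follows from Theorems~\ref{th:intro}(a) and~\ref{th:bridge}. In this subsection, constants may depend on the compact set in the statement.

\begin{proof}[Proof of \eqref{eq:boundary}]
For the walk, the lower bound is $\P[S_2=0]=1/(2d)$. For the bridge, each of the events $\xi_1=-\xi_2$, $\xi_{n-1}=-\xi_n$ and $\xi_1=\xi_n$ implies $0\in H_n$; the last one gives $S_{n-1}=-S_1$. By Lemma~\ref{lem:bridge}(i), the law of these four steps is within $O(d^{-2})$ of the product law in total variation. So the union of the three events has probability $3/(2d)+O(d^{-2})$.

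For the upper bound, \eqref{eq:GF} gives $\P[0\in H_n]\le1-p_{n,d}+\P[\cF]$. The variable $K$ is a sum of independent indicators with mean $\alpha\log n+O(1)$. By \eqref{eq:G} and Chernoff's bound, $1-p_{n,d}$ is exponentially small in $d$. By \eqref{eq:tail}, it remains to bound the probability of a failure at some $j\le k$, for fixed $k$. By Lemma~\ref{lem:bridge}(i), we may treat the first $k$ steps as independent.

Except with probability $O_k(d^{-2})$, at most one pair of these steps lies on a common axis. A failure at $j$ is a linear relation among sums over disjoint intervals. A step that is alone on its axis cannot belong to an interval that enters the relation. Only two possibilities remain:
\begin{itemize}
\item[(1)] $j$ is tested, $\ell_j=2$, and the two steps forming $Y_j$ are opposite;
\item[(2)] $j$ is tested, $\ell_j=1$, and $\xi_j=\pm\xi_i$ for some $i<j$ with $\omega_i=2$ and $\ell_i=1$.
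\end{itemize}
Given suitable labels, these have probabilities $1/(2d)$ and $1/d$. In a uniform permutation, the number of $2$-cycles and the number of unordered pairs of fixed points both have mean $1/2$.

In type $B$ the tested indices are the ends of blocks, and the earlier block in (2) has label $2$ with probability $1/2$. The total is at most
$$
\frac12\cdot\frac1{2d}+\frac14\cdot\frac1d=\frac1{2d}.
$$
In type $A$ the cases $\omega_j=1$ and $\omega_j=2$ contribute equally, and in the latter $j$ is the end of a block. The total is at most
$$
2\Bigl(\frac12\cdot\frac1{2d}+\frac12\cdot\frac1d\Bigr)=\frac3{2d}.
$$
Let $d\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of the second relation in \eqref{eq:LD}]
The inequality $\P[0\in\Int H_n]\le1-p_{n,d}$ is \cite[Proposition 2.12]{KVZ}. We prove the matching lower bound in three steps.

\emph{Step 1: counting chambers.} Let $W$ be the group of permutations (type $A$) or signed permutations (type $B$) of the coordinates in $\R^n$, and let $\cA$ be its reflection arrangement. Let $M$ be the matrix with columns $\xi_1,\dots,\xi_n$, and put $L=\Ker M$. We have $0\in\Int H_n$ exactly when the points generating $H_n$ span $\R^d$ and have a vanishing combination with positive coefficients. By summation by parts, as in \cite[Section 6.1]{KVZ}, this means that $M$ is onto and $L$ meets the open chamber $\{x_1>\dots>x_n\}$ in type $A$, or $\{x_1>\dots>x_n>0\}$ in type $B$. Hence
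$$
\P[0\in\Int H_n]=\E\Lambda/\#W,
$$
where $\Lambda$ is the number of open chambers met by $L$ if $M$ is onto, and $\Lambda=0$ otherwise.

We use two standard facts about the M\"obius function $\mu$ of an arrangement \cite{Zas,OT}. First, the number of regions of a non-empty linear arrangement is twice the sum of $|\mu(X)|$ over the flats $X$ of odd dimension, and equally over those of even dimension. Second, for $\cA$ the number $|\mu(X)|$ counts the $g\in W$ whose fixed space $\Fix g$ is $X$.

Call a non-minimal flat $X$ of $\cA$ \emph{good} if $M(X\cap H)=\R^d$ for every $H\in\cA$ not containing $X$. Let $X$ be good. Then $X+L=\R^n$ and $\dim(X\cap L)=\dim X-d$. Comparing dimensions shows that a hyperplane of $\cA$ contains $X\cap L$ only if it contains $X$. In particular, no hyperplane of $\cA$ contains $L$, and distinct good flats have distinct intersections with $L$. The isomorphism $L/(X\cap L)\cong\R^n/X$ identifies the hyperplanes of the induced arrangement $\cA|L$ through $X\cap L$ with those of $\cA$ through $X$. So these two flats have the same M\"obius value. Consequently, $\Lambda$ is at least twice the number of $g\in W$ for which $\Fix g$ is good and has dimension of a prescribed parity.

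Let $g$ be uniform in $W$. In type $A$, the space $\Fix g$ is spanned by the indicator vectors of the cycles of $g$. In type $B$, it is spanned by signed indicator vectors of the cycles whose signs have product $+1$, and each cycle is of this kind independently with probability $1/2$. Up to order, the images of these vectors under $M$ are distributed as the vectors $Z_1,\dots,Z_K$ that list the $Y_j$ with $\omega_j=2$, supplemented in type $A$ by minus their sum.

Consider the $K^2$ families obtained from $Z_1,\dots,Z_K$ by deleting one vector, or by replacing two vectors $Z_i,Z_j$ with $Z_i+Z_j$ or with $Z_i-Z_j$. Every space $M(\Fix g\cap H)$ in the definition of a good flat is the span of one of these families. Let $\cB$ be the event that $K\ge d+1$ and one of the families does not span $\R^d$. Choosing the parity so that $K-d$ is odd and using \eqref{eq:G}, we get
\begin{equation}\label{eq:int}
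\P[0\in\Int H_n]\ge1-p_{n,d}-2\,\P[\cB].
\end{equation}

\emph{Step 2: change of measure.} Let $\P_\theta$ have density $\theta^K/\E\theta^K$ with respect to $\P$. Take $\theta=1$ if $\E K\ge d+1$, and otherwise choose $\theta>1$ with $\E_\theta K=d+1$. Under $\P_\theta$ the labels are still independent, and their probabilities grow by at most the factor $\theta$. Since $\E_\theta K=\theta\alpha\log n+O(1)$ locally uniformly in $\theta$, the parameter $\theta$ is bounded and $\E_\theta K^2=O(d^2)$.

If $\theta=1$, then $1-p_{n,d}=\P[\cG^c]\ge\P[K\ge d+1]\ge c$ by the central limit theorem. If $\theta>1$, then $\P_\theta[K=d+1]\ge c/\sqrt d$ by the local limit theorem for sums of independent indicators, and so
$$
\frac{\P[\cB]}{1-p_{n,d}}\le\frac{\P[\cB]}{\P[K=d+1]}\le\frac{\P_\theta[\cB]}{\P_\theta[K=d+1]}\le C\sqrt d\;\P_\theta[\cB].
$$
By \eqref{eq:int}, in both cases it suffices to prove that $\P_\theta[\cB]=o(d^{-1/2})$.

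\emph{Step 3: the bad event.} Put $T=d^{14}$ and $\ell=d^{12}$. Call a block \emph{early} if it ends by time $T$, and \emph{late} otherwise. The probability that some late block is shorter than $\ell$ is at most
$$
C\sum_{j>T}\frac\ell{j^2}+\frac{C\ell}n=O(d^{-2}).
$$
The number $m$ of early blocks satisfies $\E_\theta m^2=O(\log^2d)$. By \eqref{eq:h1} and Lemma~\ref{lem:bridge}(i), the early vectors $Z_i$ are linearly dependent with probability $O(d^{-1}\log^2d)$.

Now fix labels with $K\ge d+1$ and no short late block, and fix one of the $K^2$ families. List its $K-1\ge d$ members so that those built from early blocks alone come first. These are linearly independent whenever the early $Z_i$ are. Each later member involves a late block that is not used by its predecessors. So the probability that their span is proper and contains this member is at most $Cd^{3/2}\ell^{-1/2}$. For the walk this follows from Lemma~\ref{lem:h}. For the bridge it follows from Lemma~\ref{lem:bridge}(ii), with $I$ inside that late block and $I'$ inside the final block, which enters no $Z_i$. A union bound over the first $d$ members and over all families yields
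$$
\P_\theta[\cB]\le O(d^{-1}\log^2d)+Cd^{5/2}\ell^{-1/2}\,\E_\theta K^2=O(d^{-1}\log^2d).\qedhere
$$
\end{proof}

\section{Proofs: walks without symmetry}\label{sec:proofs2}
Absorption is invariant under invertible linear maps. So in the finite variance case we may assume that $\Sigma$ is the identity.

\subsection{High dimension: proof of Theorem~\ref{th:CLT}}
We start from \eqref{eq:BZ}. Put $T=\lceil\beta^3\rceil$ and note that $\beta\ge d^{3/2}$. Let $m$ be the number of blocks ending by time $T$ (early blocks), and let $m'$ be the number of the other (late) blocks.

Bentkus \cite{Bentkus} proved that $S_\ell/\sqrt\ell$ and a standard Gaussian vector give any convex set probabilities that differ by at most $Cd^{1/4}\beta/\sqrt\ell$. For fixed $y_2,\dots,y_k$, the set $\{y\colon0\in\conv(y,y_2,\dots,y_k)\}$ is a convex cone. Hence we can replace the late block sums one by one with independent standard Gaussian vectors. Since $\E\ell_j^{-1/2}\le2j^{-1/2}$, the total error is at most
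$$
Cd^{1/4}\beta\Bigl(\sum_{j>T}j^{-3/2}+T^{-1/2}\Bigr)\le Cd^{-1/2}.
$$

By \eqref{eq:h1}, the early block sums are linearly independent and $m\le d/2$, except with probability at most $C\,\E m^2/d$. Condition on the cuts and on such early sums. Let $w(m',k)$ be the probability that the convex hull of $m'$ standard Gaussian vectors in $\R^k$ misses the origin. Then the conditional non-absorption probability lies between $w(m',d-m)$ and $w(m',d)$. The upper bound is clear. For the lower bound, suppose that a vector $u$ orthogonal to the early sums has positive inner products with all the Gaussian vectors. By linear independence, a small perturbation of $u$ has positive inner products with the early sums as well.

For $m'=0$ the two bounds coincide. For $m'\ge1$, Wendel's formula \cite{Wendel} gives
$$
w(m',d)-w(m',d-m)=\P[d-m\le\Bin(m'-1,1/2)\le d-1]\le Cm/\sqrt d,
$$
because this probability is zero unless $m'-1\ge d/2$. The same two bounds apply to the Gaussian walk, for which $q_n=p_{n,d}$. Therefore
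$$
|q_n-p_{n,d}|\le C\Bigl(\frac{1+\E m}{\sqrt d}+\frac{\E m^2}d\Bigr).
$$
We have $\E m^2\le C\log^2(2\beta)$, and the theorem is trivial if $\log(2\beta)>\sqrt d$. This completes the proof. \qed

\subsection{Constant dimension: proof of Theorem~\ref{th:fixed}}
Here constants may depend on $d$ and on the law of $\xi$. Put
$$
\Delta_k=\sup_{u\ne0}\Bigl|\P[\ip{S_k}u>0]-\frac12\Bigr|.
$$

\begin{lemma}\label{lem:Rosen}
In both cases of Theorem~\ref{th:fixed}, $D:=\sum_k\Delta_k/k<\infty$.
\end{lemma}

This is a uniform version of a theorem of Ros\'en \cite{Rosen}; compare the appendix of \cite{VZ}.

\begin{proof}
Let $\xi$ be symmetric. The function $u\mapsto\P[\ip\xi u\ne0]$ is positive and lower semicontinuous on the unit sphere, so it is bounded away from zero. As in Lemma~\ref{lem:h}, $2\Delta_k=\sup_u\P[\ip{S_k}u=0]\le Ck^{-1/2}$.

In the second case, take $|u|=1$. For large $k$, the variable $\ip\xi u\ind\{|\xi|\le\sqrt k\}$ has variance at least $1/2$, uniformly in $u$. The modulus of its mean, and also $\sqrt k\,\P[|\xi|>\sqrt k]$, are at most $\E[|\xi|;\,|\xi|>\sqrt k]$. The Berry--Esseen theorem gives
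$$
\Delta_k\le Ck^{1/2}\,\E[|\xi|;\,|\xi|>\sqrt k]+Ck^{-1/2}\,\E[|\xi|^3;\,|\xi|\le\sqrt k].
$$
By Fubini's theorem, the right-hand sides divided by $k$ add up to at most $C\,\E|\xi|^2$.
\end{proof}

Both $\P[\ip{S_k}u=0]$ and $|\E\sgn\ip{S_k}u|$ are at most $2\Delta_k$. So $\kappa<\infty$, and the series $b(u)$ converges uniformly.

For $0<t<1$, let $\Pi$ be a Poisson process on $\R^d$ with intensity $\nu=\sum_k\frac{t^k}k\P[S_k\in\cdot\,]$. Its total mass is $\lambda=-\log(1-t)$, and its points are counted with multiplicity. By \cite[Theorem 1.2]{BZ}, which is \eqref{eq:BZ} summed over $n$,
\begin{equation}\label{eq:Poisson}
Q(t):=\sum_{n\ge0}q_nt^n=e^\lambda\,\P[0\notin\conv\Pi],\qquad q_0=1.
\end{equation}
Put
$$
\kappa_t=\nu(\{0\}),\qquad\rho_t(u)=\nu(u^\perp\setminus\{0\}),\qquad b_t(u)=\sum_k\frac{t^k}{2k}\E\sgn\ip{S_k}u.
$$
Then $\kappa_t+\rho_t(u)\le2D$, $|b_t(u)|\le D$, and
\begin{equation}\label{eq:half}
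\nu\{x\colon\ip ux<0\}=\tfrac12\bigl(\lambda-\kappa_t-\rho_t(u)\bigr)-b_t(u).
\end{equation}
We claim that as $t\uparrow1$,
\begin{equation}\label{eq:claim}
Q(t)\sim\frac{\gamma\,e^{-\kappa/2}}{2^{d-2}(d-1)!}\,\frac{\lambda^{d-1}}{\sqrt{1-t}}.
\end{equation}
Since $q_n$ is monotone, the theorem then follows from Karamata's Tauberian theorem \cite[Section XIII.5]{Feller}. For $d=1$, formulas \eqref{eq:Poisson} and \eqref{eq:half} give $Q(t)=2e^{(\lambda-\kappa_t)/2}\cosh b_t(1)-1$, and \eqref{eq:claim} is immediate.

Let $d\ge2$. We detect non-absorption through the optimal vertex of a linear program, an idea used for independent points by Wagner and Welzl \cite{WW}. Let $v,w$ be independent standard Gaussian vectors, independent of $\Pi$, and put
$$
\Gamma=\{u\colon\ip ux\ge0\ \forall x\in\Pi\},\qquad\cE=\{\Gamma\cap v^\perp\ne\{0\}\}.
$$

\emph{Step 1: the event $\cE$ is negligible.} For each set $B$ of at most $d-2$ vectors, choose measurably a unit vector $u(B)$ orthogonal to $B$ and $v$. On $\cE$, one of $\pm u(B)$ lies in $\Gamma$ for some such $B\subset\Pi$. Indeed, if the projections of $\Pi$ onto $v^\perp$ do not span $v^\perp$, take points whose projections form a basis of their span. Otherwise the cone $\Gamma\cap v^\perp$ is pointed, and we take $d-2$ points that determine one of its extreme rays. The Mecke formula \cite[Theorem 4.4]{LP} and \eqref{eq:half} give, for $\lambda\ge1$,
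\begin{equation}\label{eq:E}
\P[\cE]\le C\lambda^{d-2}e^{-\lambda/2}.
\end{equation}

\emph{Step 2: counting optimal vertices.} Call a set $B$ of $d-1$ vectors \emph{admissible} if $B\cup\{v\}$ is a basis of $\R^d$ in which $w$ has positive coefficients at all elements of $B$. For $s=\pm1$, define $u_B^s$ by $u_B^s\perp B$ and $\ip{u_B^s}v=s$. Among the pairs $(B,s)$ with $B\subset\Pi$ admissible, let
\begin{itemize}
\item $X_-$ count those for which all other points $x$ of $\Pi$ satisfy $\ip{u_B^s}x>0$;
\item $X_+$ count those for which all other points satisfy $x\ne0$ and $\ip{u_B^s}x\ge0$.
\end{itemize}
We show that a.s.
\begin{equation}\label{eq:sandwich}
X_--\ind_\cE\le\ind\{0\notin\conv\Pi\}\le X_++\ind_\cE.
\end{equation}
Put $P_s=\Gamma\cap\{u\colon\ip uv=s\}$.

Suppose that $0\notin\conv\Pi$ and $\cE$ does not occur. Then one of the sets $P_s$ is non-empty and bounded. Let $u$ minimize $\ip\cdot w$ on it. By linear programming duality and Carath\'eodory's theorem, $w$ is, modulo $v$, a positive combination of a set $B\subset\Pi\cap u^\perp$ with $B\cup\{v\}$ linearly independent. Almost surely $w$ is not spanned by $v$ and fewer than $d-1$ points of $\Pi$. So $B$ is admissible and $u=u_B^s$, whence $X_+\ge1$.

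Conversely, let $(B,s)$ be counted in $X_-$. Then $u_B^s$ is the unique minimizer of $\ip\cdot w$ on $P_s$, and $B$ consists of all points of $\Pi$ orthogonal to it. Thus each $s$ contributes at most one pair. A small perturbation of $u_B^s$ has positive inner products with all points of $\Pi$, so $0\notin\conv\Pi$. If both signs contribute, then $\Gamma$ has interior points on both sides of $v^\perp$. It then has one on $v^\perp$, and $\cE$ occurs. This proves \eqref{eq:sandwich}.

\emph{Step 3: expectations.} Now let $B$ consist of $d-1$ independent points with law $\nu/\lambda$, independent of $v$ and $w$. Write $u_B=u_B^{+1}=-u_B^{-1}$. The Mecke formula and \eqref{eq:half} give
\begin{equation}\label{eq:EX}
\E X_\pm=\frac{2\lambda^{d-1}e^{-(\lambda+\kappa_t)/2}}{(d-1)!}\,\E\bigl[e^{\pm\rho_t(u_B)/2}\cosh b_t(u_B);\ B\text{ admissible}\bigr].
\end{equation}
Every proper linear subspace has $\nu$-measure at most $2D$. Exposing the points of $B$ one at a time, we see that for each fixed $x\ne0$, the vector $x$ and the points of $B$ are linearly dependent with probability at most $2dD/\lambda$. By dominated convergence,
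$$
\E[\rho_t(u_B);\ B\text{ admissible}]\le\sum_k\frac1k\min\Bigl(2\Delta_k,\frac{2dD}\lambda\Bigr)\to0.
$$
Since $\rho_t$ is bounded, the factor $e^{\pm\rho_t/2}$ in \eqref{eq:EX} can be dropped in the limit. We also see that $B\cup\{v\}$ is a basis with probability tending to one. When it is a basis, a.s.\ exactly one of the $2^{d-1}$ sign changes of $B$ is admissible, and all of them have the same $u_B$.

In the symmetric case $b_t=0$, and the law of $B$ is invariant under sign changes. So the expectation on the right-hand side of \eqref{eq:EX} tends to $2^{1-d}$.

In the finite variance case, the weight of each fixed $k$ in the mixture $\nu/\lambda$ tends to zero. By the central limit theorem, the directions of the points of $B$ converge in law to independent uniform directions. Further, $b_t\to b$ uniformly. The function $b$ is continuous at every $u$ with $\P[S_k\in u^\perp\setminus\{0\}]=0$ for all $k$, hence almost everywhere. The indicator of admissibility is also continuous almost everywhere. The limit law is invariant under sign changes and rotations, so the expectation tends to $2^{1-d}\,\E\cosh b(U)$.

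In both cases the limit is $2^{1-d}\gamma$. Combining this with \eqref{eq:Poisson} and \eqref{eq:E}--\eqref{eq:EX} proves \eqref{eq:claim}. \qed

\section{Open questions}
Without symmetry, our high-dimensional estimate is only additive.

\begin{problem}
Find conditions on centered non-symmetric increments under which $\sup_n|q_n/p_{n,d}-1|\to0$ as $d\to\infty$.
\end{problem}

Theorem~\ref{th:fixed} does not cover non-symmetric increments of infinite variance.

\begin{problem}
For fixed $d\ge2$, find the asymptotics of $q_n$ for walks attracted to a non-symmetric stable law.
\end{problem}

\end{document}
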